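\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ltwo}[1]{\|#1\|_2}
\newcommand{\Lp}[1]{\|#1\|_{L^p}}
\newcommand{\what}{\widehat}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{Solving Total Search Problems from Noisy Data \\ without a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Many problems have a solution for every input, and a few values of the
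  input suffice to check it; fixed points, equilibria, and falsified
  clauses are examples. We show that solving such a problem from noisy data
  is nearly as easy, statistically, as checking one prespecified candidate.
  For independent bit flips and certificates of $m$ bits, the tolerable
  noise rate has exact order $1/m^2$, whatever the input length. For
  Gaussian noise with any known covariance, the error depends on the
  normalized supremum of the noise only through its logarithm. This
  determines the minimax residual for non-monotone equations and
  variational inequalities up to a logarithm: the factor $\sqrt{d}$ that
  uniform convergence gives in dimension $d$, and that the plug-in solution
  does incur, falls to $\log d$. The same bound holds asymptotically for
  i.i.d.\ samples. Our estimators are not computationally efficient.
\end{abstract}

\section{Introduction and background}

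Let $\X \subset \R^d$ be compact and convex, and let $F : \X \to \R^d$ be
continuous. We seek a point $x$ with small \emph{residual}
\begin{equation*}
  \res(F, x) := \dist\big(0, F(x) + N_\X(x)\big),
\end{equation*}
where $N_\X(x)$ is the normal cone to $\X$ at $x$. In the interior of $\X$
this is $\ltwo{F(x)}$. If $F(x) = x - G(x)$ for a map $G : \X \to \X$, it
is the fixed-point error $\ltwo{x - G(x)}$. Brouwer's theorem, applied to
the projection of $x - F(x)$ onto $\X$, shows that some point always has
residual zero.

Suppose that we observe only $Y = F + \xi$, where $\xi$ is a centered random
field. Two numbers describe the noise, a pointwise level $\sigma$ and a
uniform level $\sigma R$:
\begin{equation}
  \label{eqn:noise-levels}
  \sup_{x \in \X} \E \ltwo{\xi(x)}^2 \le \sigma^2
  \quad \mbox{and} \quad
  \E \sup_{x \in \X} \ltwo{\xi(x)} \le \sigma R.
\end{equation}
The usual estimator solves the observed problem, $\res(Y, \what{x}) = 0$,
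and uniform convergence~\cite{ShapiroDeRu09, VanDerVaartWe96} gives
\begin{equation}
  \label{eqn:uniform-bound}
  \E \res(F, \what{x}) \le \E \sup_{x \in \X} \ltwo{\xi(x)} \le \sigma R.
\end{equation}
Even for noise that is linear in $x$, the factor $R$ can be of order
$\sqrt{d}$. Yet we can evaluate the residual at any one fixed point to
accuracy $\sigma$. Where between $\sigma$ and $\sigma R$ does the minimax
residual lie?

\subsection{On uniform convergence and its alternatives}

Known alternatives to the bound~\eqref{eqn:uniform-bound} use structure in
$F$. Stochastic approximation gives dimension-free guarantees, at rates
slower than $n^{-1/2}$ in general, for gradients of smooth
functions~\cite{GhadimiLa13}, and it also applies to nonexpansive
maps~\cite{DiakonikolasGuMa26}. Areces, Duchi, and
Sommers~\cite{ArecesDuSo26a, ArecesDuSo26b} study the same residual for
monotone operators, which may be discontinuous. They obtain the rate
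$\sqrt{d/n}$ from $n$ observations and leave its sharpness open. For general
$F$ we know of no published improvement on~\eqref{eqn:uniform-bound}. Andrews
and Mikusheva~\cite{AndrewsMi22a, AndrewsMi22b} show that a Gaussian field
with unknown mean and known covariance is the limit experiment for weakly
identified moment equations, and that the plug-in estimator is inadmissible
there. Their criterion is a loss on the parameter, not the residual.

One could instead run a solver through a mechanism for adaptive data
analysis~\cite{DworkFeHaPiReRo15, BassilyNiSmStStUl16}. The nearly optimal
mechanism of Gribelyuk et al.~\cite{GribelyukLiLyMaWoYuZh26} answers $k$
adaptive queries to accuracy $\alpha$ from
$(\sqrt{k}/\alpha + 1/\alpha^2) \cdot \mathrm{polylog}(k/\alpha)$
observations. Finding a fixed point takes a number of queries exponential in
$d$~\cite{HirschPaVa89}, however, so even a single factor $\log k$ costs as
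much as uniform convergence.

\subsection{Total problems with local certificates}

We use only two features of the problem. It is
\emph{total}~\cite{MegiddoPa91}: every input has a solution. It is also
\emph{local}: a few coordinates of the input certify a solution. Totality is
essential. If we are merely promised that one of $M$ normal means is zero
and that the others equal $\frac{1}{2} \sigma \sqrt{\log M}$, then for large
$M$ Fano's inequality rules out finding the zero reliably.

These features suggest the following abstraction. An unknown $\theta$ has
coordinates $\theta(t)$, $t \in T$. A \emph{checking rule} is a Markov
kernel $a$ that assigns to each candidate value $w$ of $\theta$ a
distribution $a(w)$ on $T$. For a total problem, $a(w)$ solves the instance
$w$ and picks a random coordinate of the certificate. Knowing $a$, we wish
to construct an estimate $W$ for which
\begin{equation}
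  \label{eqn:checked-error}
  W(I) - \theta(I) ~~ \mbox{is small when} ~~ I \sim a(W).
\end{equation}
The index depends on the estimate in an arbitrary way, and $W = Y$ can fail
badly. We nonetheless achieve~\eqref{eqn:checked-error} for every rule and
every $\theta$.

Section~\ref{sec:bits} treats independent bit flips, where the answer is
sharp and does not depend on the size of $T$. Section~\ref{sec:gaussian}
contains the main theorem, which gives error $O(\sigma \log(e + R))$ under
arbitrarily correlated Gaussian noise. Section~\ref{sec:equations} then
answers the question above: for Gaussian noise the minimax residual
$\mathfrak{M}$ satisfies
\begin{equation*}
  \sigma / 8 \le \mathfrak{M} \le C \sigma \log(e + dR).
\end{equation*}

Our estimators sample from a Gibbs distribution, as in the exponential
mechanism~\cite{McSherryTa07}, and we use the familiar principle that stable
selection creates little bias~\cite{DworkFeHaPiReRo15, ZrnicJo23}. The new
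ingredient is the base measure. We generate it by running the checking rule
itself, in a walk like those of Papadimitriou~\cite{Papadimitriou91} and
Sch\"oning~\cite{Schoning99}, and this removes all dependence on how long a
solver would run. For correlated noise we also split the observation into
independent copies~\cite{RasinesYo23, LeinerDuWaRa25} and compare
neighboring copies. The closest precedent for this step is the hierarchy of
sample blocks in~\cite{GribelyukLiLyMaWoYuZh26}, whose analysis bounds the
number of corrections. We need no such bound.

Throughout, $C$ and $c$ denote positive numerical constants, $\lesssim$
hides such a constant, and $\Lp{A} = (\E |A|^p)^{1/p}$.

\section{Search with independent bit flips}
\label{sec:bits}

Let $\theta \in \{0,1\}^N$ and $Y = \theta \oplus \xi$, where the bits
$\xi_i$ are independent and $\P(\xi_i = 1) \le \epsilon$ for a known
$\epsilon \in (0, \frac{1}{2}]$.

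\begin{theorem}
  \label{theorem:bits}
  For every checking rule $a$ there is a randomized estimator
  $W \in \{0,1\}^N$ such that, for all $\theta$ and with $I \sim a(W)$,
  \begin{equation*}
    \P(W_I \neq \theta_I) \le 6 \sqrt{\epsilon}.
  \end{equation*}
\end{theorem}

A total search problem with certificates of size $m$ is a cover of
$\{0,1\}^N$ by subcubes that each fix at most $m$ bits. The task is to name
a subcube containing $\theta$. Equivalently, we must name a clause of an
unsatisfiable width-$m$ CNF formula that $\theta$ falsifies.

\begin{corollary}
  \label{corollary:clauses}
  Every such problem can be solved from $Y$ with failure probability at
  most $6 m \sqrt{\epsilon}$.
\end{corollary}

\noindent
To see this, fix a subcube $K(w) \ni w$ for each $w$, and let $a(w)$ be
uniform on the bits that $K(w)$ fixes. (If a subcube fixes no bits, there is
nothing to prove.) Then
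$\P(\theta \notin K(W)) \le m \P(W_I \neq \theta_I)$.

A union bound requires $\epsilon \lesssim 1/N$, and running a decision tree
on $Y$ requires $\epsilon$ to be of order the reciprocal of its depth. For
search problems this depth can be linear in $N$ even when $m$ is
constant~\cite{LovaszNaNeWi95}. In the language of noisy
queries~\cite{FeigeRaPeUp94}, Corollary~\ref{corollary:clauses} says that
$O(\log m)$ non-adaptive readings of each bit replace the usual
$O(\log N)$. The threshold $1/m^2$ cannot be improved.

\begin{proposition}
  \label{proposition:bits-lower}
  For each $m \ge 2$ there is a total problem with certificates of size $m$
  such that, when bits flip with probability $\epsilon \le 1/m$, every
  procedure succeeds with probability at most $\exp(-m^2 \epsilon / 16)$
  for some $\theta$.
\end{proposition}

\subsection{A tilted random walk}

Both of our upper bounds rest on one lemma. Let $Q$ be a Markov kernel and
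$u_0$ a starting state. Run the chain from $u_0$, stopping before each step
with probability $\frac{1}{2}$. The final state has law
\begin{equation}
  \label{eqn:base-measure}
  q := \sum_{k = 0}^\infty 2^{-k-1} \delta_{u_0} Q^k.
\end{equation}

\begin{lemma}
  \label{lemma:tilt}
  Let $H$ be a measurable function with values in $[0, \infty)$. Draw $U$
  from the distribution proportional to $e^{-H(u)} q(du)$, and then draw
  $U' \sim Q(U, \cdot)$. Then
  \begin{equation*}
    \E\, e^{H(U) - H(U')} \le 2
    \quad \mbox{and} \quad
    \E\, e^{H(U) - H(u_0)} \le 2.
  \end{equation*}
\end{lemma}
\begin{proof}
  We have $q = \frac{1}{2} \delta_{u_0} + \frac{1}{2} q Q$, so $qQ \le 2q$
  and $\delta_{u_0} \le 2q$. The two expectations equal
  $\int e^{-H} d(qQ) / \int e^{-H} dq$ and
  $e^{-H(u_0)} / \int e^{-H} dq$, respectively.
\end{proof}

The first inequality is an approximate local optimality condition: one more
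step rarely lowers $H$ by much. It involves neither the size of the state
space nor the range of $H$.

\subsection{Proof of Theorem~\ref{theorem:bits}}

Let the walk start at $0$ and move from $w$ by flipping a bit
$i \sim a(w)$. Its law $q$ does not depend on the data. Set
$\beta = \sqrt{(1 - \epsilon)/\epsilon} \ge 1$ and draw $W$ from
\begin{equation*}
  \kappa(w \mid Y) \propto q(w) \beta^{-d_H(w, Y)},
\end{equation*}
where $d_H$ is Hamming distance. When $W_I \neq Y_I$, flipping bit $I$
lowers $H = d_H(\cdot, Y) \log \beta$ by $\log \beta$. Lemma~\ref{lemma:tilt}
therefore gives $\P(W_I \neq Y_I) \le 2/\beta$.

Split the error event into $E_b = \{W_I \neq \theta_I, \xi_I = b\}$ for
$b \in \{0, 1\}$. On $E_0$ we have $W_I \neq Y_I$, so
$\P(E_0) \le 2/\beta$. Flipping one bit of $Y$ changes the numerator and the
normalizer of $\kappa$ by a factor of at most $\beta$ each. Because the
noise bits are independent, for every $w$ and $i$ we have
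\begin{equation*}
  \E\big[\kappa(w \mid Y) 1\{\xi_i = 1\}\big]
  \le \frac{\epsilon \beta^2}{1 - \epsilon}
  \E\big[\kappa(w \mid Y) 1\{\xi_i = 0\}\big]
  = \E\big[\kappa(w \mid Y) 1\{\xi_i = 0\}\big].
\end{equation*}
Multiply by the probability that $a(w)$ assigns to $i$, and sum over the
pairs with $w_i \neq \theta_i$. This gives $\P(E_1) \le \P(E_0)$, so the
error probability is at most $4/\beta \le 6 \sqrt{\epsilon}$.

\subsection{Proof of Proposition~\ref{proposition:bits-lower}}

Arrange $m^2$ bits in a square. Either some row is zero, or we can select a
one from every row, and both kinds of certificate have $m$ bits. Draw
$\theta$ with exactly one $1$ in each row, at independent uniform positions.
It has a unique certificate, which lists these positions.

A given row of $Y$ contains at least two ones with probability at least
\begin{equation*}
  (1 - \epsilon)\big(1 - (1 - \epsilon)^{m-1}\big) \ge m \epsilon / 8.
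\end{equation*}
In that case the posterior of the position is maximized at each of the
observed ones, so its maximum is at most $\frac{1}{2}$. The rows are
independent, so the Bayes probability of success is at most
$(1 - m\epsilon/16)^m$.

\section{Search with correlated Gaussian noise}
\label{sec:gaussian}

Now let $T$ be a compact metric space, possibly finite, and let
$\theta \in C(T)$ be arbitrary. We observe $Y = \theta + \xi$, where $\xi$
is a centered Gaussian element of $C(T)$ with known law and
\begin{equation*}
  \sup_{t \in T} \var \xi(t) \le \sigma^2, \qquad
  \E \|\xi\|_\infty \le \sigma R.
\end{equation*}
When $T$ has $M$ elements we may take $R = \sqrt{2 \log (2M)}$.

\begin{theorem}
  \label{theorem:gaussian}
  For every checking rule $a$ there is a randomized estimator $W \in C(T)$
  such that, for all $\theta$, all $p \ge 2$, and with $I \sim a(W)$,
  \begin{equation*}
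    \Lp{W(I) - \theta(I)} \le C \sigma \sqrt{p} \log(e + R).
  \end{equation*}
  Moreover, $W - Y$ lies in the support of $\xi$.
\end{theorem}

\noindent
We describe the estimator in Section~\ref{sec:estimator} and prove the
theorem in Section~\ref{sec:proof-gaussian}. Letting $a$ pick a uniform
coordinate of a certificate, and applying Markov's inequality with
$p = 2 + \log(m/\delta)$, we obtain the following.

\begin{corollary}
  \label{corollary:certificates}
  Let $t_1, \ldots, t_m : C(T) \to T$ be measurable. There is an estimator
  $W$ such that for all $\theta$ and $\delta \in (0,1)$, with probability at
  least $1 - \delta$,
  \begin{equation*}
    \max_{l \le m} \big|W(t_l(W)) - \theta(t_l(W))\big|
    \le C \sigma \log(e + R) \sqrt{\log (em/\delta)}.
  \end{equation*}
\end{corollary}

We give two examples. In each, $\theta$ lies in a subspace of $C(T)$ that
contains the support of $\xi$, so $W$ lies in that subspace as well.

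\paragraph{Exhaustive hypotheses.}
Suppose we observe a draw from $\normal(\mu, I_D)$, and that finitely many
polyhedra cover $\R^D$. Let each be defined by at most $m$ inequalities
$\ip{v}{\mu} \le b$, with $M$ unit normals $v$ in all. Take $T$ to be the
set of normals, and report a polyhedron containing the estimate of $\mu$.
With probability at least $1 - \delta$, the true $\mu$ satisfies each of its
inequalities up to slack $C \log\log(16 M) \sqrt{\log(em/\delta)}$. The
Bonferroni slack has order $\sqrt{\log (M/\delta)}$.

\paragraph{Equilibria of simulated games.}
Suppose we observe the payoffs of a game with $N$ players and $k \ge 2$
actions each, with jointly Gaussian errors of known covariance and variances
at most $\sigma^2$. The standard uniform
approximation~\cite{AreyanCoUpGr19, WellmanTuGr24} yields an
$O(\sigma \sqrt{N \log k})$-Nash equilibrium. Let $T$ consist of pairs of a
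player and a mixed profile. An equilibrium has a certificate of $N(k + 1)$
expected payoffs, so with probability at least $0.99$,
Corollary~\ref{corollary:certificates} yields an
$O(\sigma \log(2N \log (2k)) \sqrt{\log (Nk)})$-Nash equilibrium.

\subsection{The estimator}
\label{sec:estimator}

Scale so that $\sigma = 1$. By the truncation in
Appendix~\ref{sec:finite-rank}, we may assume that the noise has finite
rank:
\begin{equation*}
  \xi = VZ, \qquad (Vz)(t) = \ip{v_t}{z}, \qquad Z \sim \normal(0, I_D),
\end{equation*}
where $t \mapsto v_t \in \R^D$ is continuous and $\ltwo{v_t} \le 1$. For
$z \in \R^D$, write $|z|_V = \|Vz\|_\infty \le \ltwo{z}$, and let $\tau(z)$
be a measurable choice of index with $|\ip{v_{\tau(z)}}{z}| = |z|_V$. Set
\begin{equation*}
  J = \lceil \log(e + R) \rceil, \qquad s^2 = J + 1, \qquad
  \lambda = 16 s^2.
\end{equation*}

We first split the noise. Draw $G_0, \ldots, G_J$ independently from
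$\normal(0, s^2 I_D)$, let $\bar{G}$ be their mean, and define
$Z_j = Z + G_j - \bar{G}$. Computing covariances shows that
$Z_0, \ldots, Z_J$ are independent $\normal(0, s^2 I_D)$ vectors. We do not
know them, but we do know
\begin{equation*}
  Y_0 := Y + V(G_0 - \bar{G}) = \theta + V Z_0
  \quad \mbox{and} \quad
  \Delta_j := G_j - G_{j-1} = Z_j - Z_{j-1}.
\end{equation*}

A state of the walk is a tuple $u = (u_1, \ldots, u_J)$ of vectors in
$\R^D$. It represents the estimate $w_u = Y_0 + V \sum_{j=1}^J u_j$. The
walk starts at $0$ and has $J + 1$ types of move.
\begin{itemize}
\item \emph{Type $0$}, with probability $\frac{1}{2}$: draw $t \sim a(w_u)$
  and $\gamma \sim \normal(0, \lambda/J)$, and add $\gamma v_t$ to every
  block $u_j$.
\item \emph{Type $j \in \{1, \ldots, J\}$}, with probability $\frac{1}{2J}$:
  set $t = \tau(u_j)$, draw $\gamma \sim \normal(0, \lambda)$, and add
  $\gamma v_t$ to the block $u_j$.
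\end{itemize}
Let $q$ be the resulting law~\eqref{eqn:base-measure}. It depends on the data
only through $Y_0$. We draw $U$ from the distribution proportional to
$e^{-H(u)} q(du)$, where
\begin{equation*}
  H(u) = \frac{1}{2\lambda} \sum_{j = 1}^J \ltwo{u_j - \Delta_j}^2,
\end{equation*}
and we report $W = w_U$. Clearly $W - Y$ lies in the range of $V$.

The idea behind the construction is as follows. The tilt makes $U_j$ match
$Z_j - Z_{j-1}$ in the directions that the walk examines, so $W$ matches
$\theta + V Z_J$ at the checked index. The tilt also biases $Z_j$, but only
by a fraction of $|U_j|_V + |U_{j+1}|_V$. In turn, $|U_j|_V$ can be large
only if $Z_j$ or $Z_{j-1}$ is biased. The bias therefore starts at order $R$
for $Z_0$ and decays geometrically in $j$.

\subsection{Proof of Theorem~\ref{theorem:gaussian}}
\label{sec:proof-gaussian}

Fix $\theta$ and $p \ge 2$. Write $S_j = \tau(U_j)$, and define the
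discrepancies
\begin{equation*}
  r_0 = \Big\langle v_I, \sum_{j=1}^J (\Delta_j - U_j) \Big\rangle
  \quad \mbox{and} \quad
  r_j = \ip{v_{S_j}}{\Delta_j - U_j}, ~~ 1 \le j \le J.
\end{equation*}
The sum of the $\Delta_j$ telescopes, so
\begin{equation}
  \label{eqn:error-split}
  W(I) - \theta(I) = \ip{v_I}{Z_J} - r_0.
\end{equation}
Our first lemma controls the discrepancies.

\begin{lemma}
  \label{lemma:fit}
  For $0 \le j \le J$, we have $\Lp{r_j} \lesssim J \sqrt{p}$.
\end{lemma}
\begin{proof}
  Consider a move that adds $\gamma v$ to the blocks in a set $\mathcal{B}$
  of size $b$, where $\ltwo{v} \le 1$ and $\gamma = g \sqrt{\lambda / b}$
  with $g \sim \normal(0,1)$. Let
  $r = \sum_{j \in \mathcal{B}} \ip{v}{\Delta_j - u_j}$. The move lowers $H$
  by
  \begin{equation*}
    \frac{\gamma r}{\lambda} - \frac{b \gamma^2 \ltwo{v}^2}{2 \lambda}
    \ge \frac{g r}{\sqrt{\lambda b}} - \frac{g^2}{2},
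    \qquad \mbox{and} \qquad
    \E_g \exp\Big(\frac{g r}{\sqrt{\lambda b}} - \frac{g^2}{2}\Big)
    = \frac{1}{\sqrt{2}} \exp\Big(\frac{r^2}{4 \lambda b}\Big).
  \end{equation*}
  Apply Lemma~\ref{lemma:tilt} conditionally on $Z_0, \ldots, Z_J$, keeping
  only the contribution of one type of move. Because $4\sqrt{2} \le 6$,
  \begin{equation*}
    \E \exp\Big(\frac{r_0^2}{4 \lambda J}\Big) \le 6
    \quad \mbox{and} \quad
    \E \exp\Big(\frac{r_j^2}{4 \lambda}\Big) \le 6 J
    ~~ \mbox{for } j \ge 1.
  \end{equation*}
  Thus $\Lp{r_0} \lesssim \sqrt{\lambda J p}$ and
  $\Lp{r_j} \lesssim \sqrt{\lambda (p + \log J)}$. Finally,
  $\lambda \lesssim J$.
\end{proof}

The second lemma controls the selection bias. Define
$A_j = \Lp{\,|U_j|_V}$ for $1 \le j \le J$, and set $A_{J+1} = 0$. We defer
the proof, a Gaussian integration by parts, to
Appendix~\ref{sec:proof-bias}.

\begin{lemma}
  \label{lemma:bias}
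  Each $A_j$ is finite. Let $S$ be any random index whose conditional law
  given $(Z_0, \ldots, Z_J, U)$ depends only on $(Z_0, U)$. Then for
  $1 \le j \le J$,
  \begin{equation*}
    \Lp{\ip{v_S}{Z_j}} \le s \sqrt{p} + \frac{A_j + A_{j+1}}{8}.
  \end{equation*}
\end{lemma}

\noindent
The lemma applies to $I$ and to each of $S_1, \ldots, S_J$. For the copy
$Z_0$ we use the uniform bound instead. Set $A_0 = 8 \Lp{\,|Z_0|_V}$. The
map $|\cdot|_V$ is $1$-Lipschitz, so Gaussian concentration gives
$A_0 \lesssim s (R + \sqrt{p})$.

By the definitions of $S_j$ and $r_j$,
\begin{equation*}
  |U_j|_V = |\ip{v_{S_j}}{U_j}|
  \le |r_j| + |\ip{v_{S_j}}{Z_j}| + |\ip{v_{S_j}}{Z_{j-1}}|.
\end{equation*}
Let $B = \max_j \Lp{r_j} + 2 s \sqrt{p}$, so that $B \lesssim J\sqrt{p}$ by
Lemma~\ref{lemma:fit}. Take $L^p$ norms and apply Lemma~\ref{lemma:bias},
bounding the last term by $A_0 / 8$ when $j = 1$. We obtain
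$A_j \le B + (A_{j-1} + 2 A_j + A_{j+1})/8$, that is,
\begin{equation}
  \label{eqn:recursion}
  6 A_j \le 8 B + A_{j-1} + A_{j+1}, \qquad 1 \le j \le J.
\end{equation}
The sequence $\bar{A}_j = 2B + 4^{-j} A_0$ satisfies the reverse of
inequality~\eqref{eqn:recursion}, because $4 + \frac{1}{4} \le 6$. The
differences $e_j = A_j - \bar{A}_j$ therefore satisfy
$6 e_j \le e_{j-1} + e_{j+1}$, with $e_0 \le 0$ and $e_{J+1} \le 0$. Such a
sequence cannot have a positive maximum. Since $4^{-J} R \le 1$, we conclude
that
\begin{equation*}
  A_J \le 2B + 4^{-J} A_0 \lesssim J \sqrt{p}.
\end{equation*}
Returning to the identity~\eqref{eqn:error-split} and applying both lemmas
once more,
\begin{equation*}
  \Lp{W(I) - \theta(I)}
  \le s \sqrt{p} + \frac{A_J}{8} + \Lp{r_0} \lesssim J \sqrt{p},
\end{equation*}
which is the claim of the theorem.

\section{Nearly rate-optimal bounds for equations}
\label{sec:equations}

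We return to the problem of the introduction. The next theorem assumes no
monotonicity, no identification, and no modulus of continuity for $F$.

\begin{theorem}
  \label{theorem:equations}
  Let $\xi$ be a centered Gaussian element of $C(\X; \R^d)$ with known law
  satisfying the bounds~\eqref{eqn:noise-levels}. There is a randomized
  estimator $\what{x}$ based on $Y = F + \xi$ such that for every continuous
  $F$ and all $p \ge 2$,
  \begin{equation*}
    \Lp{\res(F, \what{x})} \le C \sigma \sqrt{p} \log(e + dR).
  \end{equation*}
\end{theorem}

Suppose for example that
$\E \ltwo{\xi(x) - \xi(y)}^2 \le L^2 \ltwo{x - y}^2$, and let
$\Lambda = L \diam(\X) / \sigma$. The increments of $\ltwo{\xi(x)}$ have
sub-Gaussian norm at most $C \min\{L \ltwo{x - y}, \sigma\}$, so Dudley's
entropy integral~\cite[Ch.~2.2]{VanDerVaartWe96} gives
\begin{equation}
  \label{eqn:dudley}
  \E \sup_{x \in \X} \ltwo{\xi(x)}
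  \lesssim \sigma + \int_0^{\sigma} \sqrt{d \log(1 + 2 \sigma\Lambda / r)}\, dr
  \lesssim \sigma \sqrt{d \log(e + \Lambda)}.
\end{equation}
Theorem~\ref{theorem:equations} replaces this uniform rate with
$\sigma \log(2 d \log(e + \Lambda))$.

Let $\mathfrak{M}$ denote the largest value of
$\inf_{\what{x}} \sup_F \E \res(F, \what{x})$ over domains in $\R^d$ and
Gaussian noise laws satisfying~\eqref{eqn:noise-levels}. The next result
shows that Theorem~\ref{theorem:equations} determines $\mathfrak{M}$ to
within its logarithm, and that no sharper analysis of the plug-in solution
could do so.

\begin{proposition}
  \label{proposition:lower}
  (i) If $R \ge 1$, then $\mathfrak{M} \ge \sigma/8$. (ii) For $d \ge 2$
  there is an instance with linear $F$, with $R = \sqrt{d - 1}$, and with
  $\Lambda \le 5$, in which the observed problem has a unique solution, and
  this solution has residual at least $\sigma \sqrt{d - 1} / 9$ with
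  probability at least $c$.
\end{proposition}

Gaussianity and knowledge of the covariance are not needed in large samples.
Let $\mathcal{P}$ be the set of laws of random maps $f : \X \to \R^d$ that
are $L$-Lipschitz, are bounded in norm by $b$, and satisfy
$\E \ltwo{f(x) - F_P(x)}^2 \le \sigma^2$ for all $x$, where
$F_P = \E_P[f]$. As before, let $\Lambda = L \diam(\X)/\sigma$.

\begin{theorem}
  \label{theorem:iid}
  There are estimators $\what{x}_n$ based on $n$ independent maps drawn from
  $P$ such that for every $u \ge 1$,
  \begin{equation*}
    \limsup_{n \to \infty} \sup_{P \in \mathcal{P}}
    \P\left(\res(F_P, \what{x}_n) >
    \frac{C u \sigma \log(2 d \log(e + \Lambda))}{\sqrt{n}}\right)
    \le e^{-u^2}.
  \end{equation*}
\end{theorem}

\noindent
The supremum is inside the limit, so the theorem covers weakly identified
sequences of problems. It does not cover the discontinuous operators
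of~\cite{ArecesDuSo26b}. We prove it in Appendix~\ref{sec:proof-iid}.

\subsection{Proof of Theorem~\ref{theorem:equations}}

Define the positive continuous weights
$\omega_k(x)^2 = \var \xi_k(x) + \sigma^2/d$, which satisfy
$\sum_{k=1}^d \omega_k(x)^2 \le 2\sigma^2$. Let
$T = \X \times \{1, \ldots, d\}$ and $\theta(x, k) = F_k(x)/\omega_k(x)$.
The correspondingly rescaled noise has variance at most $1$ and expected
supremum at most $R \sqrt{d}$.

For $w \in C(T)$, let $F^w$ be the field with coordinates
$F^w_k(x) = \omega_k(x) w(x,k)$. The correspondence
$w \mapsto \{x : \res(F^w, x) = 0\}$ has closed graph and nonempty compact
values, so it has a Borel selection $x(w)$. Let $a(w)$ choose the index
$(x(w), k)$ with probability proportional to $\omega_k(x(w))^2$. Take $W$
from Theorem~\ref{theorem:gaussian} and set $\what{x} = x(W)$. Then
\begin{equation*}
  \res(F, \what{x})^2 \le \ltwo{F(\what{x}) - F^W(\what{x})}^2
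  \le 2 \sigma^2\, \E\big[(W(I) - \theta(I))^2 \mid W\big].
\end{equation*}
By Jensen's inequality,
$\Lp{\res(F, \what{x})} \le \sqrt{2} \sigma \Lp{W(I) - \theta(I)}$, and
Theorem~\ref{theorem:gaussian} gives the result.

\subsection{Proof of Proposition~\ref{proposition:lower}}

For (i), let $\X$ be the unit ball, $F(x) = \sigma (x - \mu)$ with
$\mu = \pm e_1/2$, and $\xi \equiv \sigma g e_1$ with $g \sim \normal(0,1)$.
Then $\res(F, x) = \sigma \ltwo{x - \mu}$. The two laws of $Y$ are at total
variation distance less than $\frac{1}{2}$. Under one of them, therefore,
$\ltwo{\what{x} - \mu} \ge \frac{1}{2}$ with probability at least
$\frac{1}{4}$.

For (ii), let $k = d - 1$ and
$\X = \{(y, z) \in \R^k \times \R : \ltwo{y} \le 2, |z| \le 1\}$. With
$g \sim \normal(0, I_k)$, set
\begin{equation*}
  F(y, z) = \frac{\sigma}{\sqrt{5}} \big(y, ~ 4 \sqrt{k} z\big)
  \quad \mbox{and} \quad
  \xi(y, z) = -\frac{\sigma}{\sqrt{5}}
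  \big(g / \sqrt{k}, ~ \ip{y}{g}\big).
\end{equation*}
Then $\E \ltwo{\xi(y,z)}^2 \le \sigma^2$, $\sup \ltwo{\xi} \le \sigma
\ltwo{g}$, and $L = \sigma/\sqrt{5}$. The observed problem determines first
$y$ and then $z$ by projection, so its solution is unique. The event
$k/4 \le \ltwo{g}^2 < 4k$ has probability at least $c$. On this event the
solution is the interior point $y = g/\sqrt{k}$, $z = \ltwo{g}^2/(4k)$,
where the last coordinate of $F$ is
$\sigma \ltwo{g}^2 / \sqrt{5k} \ge \sigma\sqrt{k}/9$.

\section{Conclusion and discussion}

When every input has a locally checkable solution, the number of candidate
solutions has almost no statistical cost. It has none under independent bit
flips, and it enters through an iterated logarithm under correlated Gaussian
noise.

Three gaps remain. First, we do not know whether the factor $\log(e + R)$ in
Theorem~\ref{theorem:gaussian} is necessary. Second,
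Theorem~\ref{theorem:iid} is asymptotic. Its proof uses a normal
approximation on a net of $\X$, which requires $n$ exponential in $d$, and we
have no comparable result for $n$ polynomial in $d$. Third, the tilted walk
may take exponentially many steps. Efficiency cannot be expected in general,
since even the noiseless problem needs exponentially many
queries~\cite{HirschPaVa89}, but it may be possible for problems whose
noiseless version is tractable.

\appendix

\section{Technical proofs}

\subsection{Reduction to noise of finite rank}
\label{sec:finite-rank}

Let $\sigma = 1$. A centered Gaussian element of $C(T)$ has an expansion
$\xi = \sum_k g_k h_k$, where the $g_k$ are independent standard normals, the
$h_k$ lie in the support of $\xi$, and the series converges in $C(T)$ almost
surely and in mean~\cite[Ch.~3.5]{Bogachev98}. Choose $D$ so that the tail
$\xi' = \sum_{k > D} g_k h_k$ satisfies $\E\|\xi'\|_\infty \le 1$. The head
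is independent of $\xi'$ and has variances at most $1$. By Jensen's
inequality, its expected supremum is at most $R$.

Apply the finite-rank result conditionally on $\xi'$, with unknown parameter
$\theta + \xi'$. The estimator does not need to know $\xi'$. Replacing
$\theta + \xi'$ with $\theta$ adds at most
$\Lp{\,\|\xi'\|_\infty} \lesssim \sqrt{p}$ to the error, by Gaussian
concentration.

\subsection{Proof of Lemma~\ref{lemma:bias}}
\label{sec:proof-bias}

Write $\mathbf{Z} = (Z_0, \ldots, Z_J)$, and view $U$ and $\Delta$ as vectors
in $\R^{JD}$. The second inequality of Lemma~\ref{lemma:tilt} gives
$\P(H(U) - H(0) \ge t \mid \mathbf{Z}) \le 2e^{-t}$, and the definition of
$H$ gives
\begin{equation*}
  \ltwo{U} \le 2 \ltwo{\Delta} + \sqrt{2 \lambda (H(U) - H(0))_+}.
\end{equation*}
Hence each $A_j$ is finite, and $\E[\ltwo{U} \mid \mathbf{Z}]$ grows at most
linearly in $\Delta$.

Now condition on $Z_0$. This fixes $q$ and the conditional law of $S$ given
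$U$, and it leaves $Z_1, \ldots, Z_J$ independent $\normal(0, s^2 I_D)$.
Given their values $z$, the state $U$ has density
$\kappa(u \mid z) = e^{-H(u)} / \int e^{-H} dq$ with respect to $q$. Set
$u_{J+1} = U_{J+1} = 0$. The terms of $\nabla_{z_j} H(u)$ that do not involve
$u$ cancel against the normalizer, so
\begin{equation*}
  \nabla_{z_j} \log \kappa(u \mid z)
  = \frac{1}{\lambda} \Big(u_j - u_{j+1}
  - \E[U_j - U_{j+1} \mid \mathbf{Z}]\Big).
\end{equation*}
With $\Gamma(u) = |u_j|_V + |u_{j+1}|_V$, it follows that for every $t$,
\begin{equation}
  \label{eqn:slope}
  \big|\ip{v_t}{\nabla_{z_j} \log \kappa(u \mid z)}\big|
  \le \frac{\Gamma(u) + \E[\Gamma(U) \mid \mathbf{Z}]}{\lambda}.
\end{equation}

Fix $u$ and $t$, and let $\zeta = \ip{v_t}{Z_j}$. We have
$\kappa(u \mid z) \le 2 e^{H(0) - H(u)}$, and this exponent is affine in $z$.
So $\kappa$ and its gradient grow at most exponentially, and we may integrate
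by parts in $Z_j$:
\begin{equation*}
  \E\big[|\zeta|^p \kappa\big]
  = s^2 (p - 1) \ltwo{v_t}^2\, \E\big[|\zeta|^{p-2} \kappa\big]
  + s^2\, \E\big[|\zeta|^{p-1} \mathrm{sign}(\zeta)\, \kappa\,
    \ip{v_t}{\nabla_{z_j} \log \kappa}\big].
\end{equation*}
Bound the last term using~\eqref{eqn:slope}. Then integrate $t$ against the
conditional law of $S$, integrate $u$ against $q$, and average over $Z_0$.
All terms are nonnegative, so Tonelli's theorem applies. Writing now
$\zeta = \ip{v_S}{Z_j}$, we obtain
\begin{equation*}
  \E |\zeta|^p \le s^2 p\, \E |\zeta|^{p-2}
  + \frac{s^2}{\lambda}
  \E\Big[|\zeta|^{p-1} \big(\Gamma(U) + \E[\Gamma(U) \mid \mathbf{Z}]\big)\Big].
\end{equation*}
The norm $\nu = \Lp{\zeta}$ is finite because $|\zeta| \le \ltwo{Z_j}$.
H\"older's and Jensen's inequalities give
\begin{equation*}
  \nu^2 \le s^2 p + \frac{2 s^2}{\lambda} \nu \Lp{\Gamma(U)}
  \le s^2 p + \nu \cdot \frac{A_j + A_{j+1}}{8}.
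\end{equation*}
Solving this quadratic inequality yields the lemma.

\subsection{Proof of Theorem~\ref{theorem:iid}}
\label{sec:proof-iid}

We may assume that there are $2n$ observations, which changes only $C$. Let
$F_1$ and $F_2$ be the means of the two halves, and write $F = F_P$. We
reduce to Theorem~\ref{theorem:equations} in three steps.

\paragraph{Discretization.}
Take a $\delta$-net $x_1, \ldots, x_N$ of $\X$ and a continuous partition of
unity $\phi_1, \ldots, \phi_N$, with $\phi_l$ vanishing at distance more than
$\delta$ from $x_l$. For a field $h$, let
$\vec{h} = (h(x_l))_{l \le N} \in \R^{Nd}$. For $y \in \R^{Nd}$, let
$\mathcal{E} y = \sum_l \phi_l y_l$. Define $\Pi h = \mathcal{E} \vec{h}$ and
the remainder $\rho = (\mathrm{id} - \Pi)(F_1 - F)$.

The norm $\|\rho\|_\infty = \sup_x \ltwo{\rho(x)}$ is at most the modulus of
continuity of $F_1 - F$ at scale $\delta$. By Hoeffding's inequality, each
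coordinate of $\sqrt{n}(F_1 - F)$ is a sub-Gaussian process for the metric
$L \ltwo{x - y}$. Chaining~\cite[Corollary~2.2.8]{VanDerVaartWe96} then shows
that $\sqrt{n}\, \E \|\rho\|_\infty \to 0$ as $\delta \to 0$, uniformly in
$n$ and $P$. Fix $\delta$ so that this quantity and $L \delta$ are both at
most $\sigma$. One observation changes $\|\rho\|_\infty$ by at most
$2\sigma/n$, so the bounded differences inequality gives
\begin{equation}
  \label{eqn:remainder}
  \P\big(\|\rho\|_\infty > (1 + 2u) \sigma / \sqrt{n}\big) \le e^{-2u^2}.
\end{equation}

\paragraph{Normal approximation.}
Let $\eta = \sigma/\sqrt{Nd}$, draw $g \sim \normal(0, I_{Nd})$, and form
\begin{equation*}
  Y := (\mathrm{id} - \Pi) F_1
  + \mathcal{E}\big(\vec{F}_2 + \eta g / \sqrt{n}\big)
  = F + \rho + \frac{\mathcal{E} \zeta}{\sqrt{n}},
  \qquad
  \zeta := \sqrt{n} (\vec{F}_2 - \vec{F}) + \eta g.
\end{equation*}
The vector $\zeta$ is independent of the first half of the sample. Let
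$\Sigma$ be the covariance of $\vec{f}$, and let $\what{\Sigma}$ be its
empirical covariance in the first half.

For any Borel set $A$, the function $y \mapsto \P(y + \eta g \in A)$ has
third derivatives bounded by $C/\eta^3$. Lindeberg's replacement argument
thus puts $\zeta$ within total variation distance $O(n^{-1/2})$ of
$\normal(0, \Sigma + \eta^2 I)$, uniformly in $P$. The dimension $Nd$ is
fixed and $\vec{f}$ is bounded, so $\what{\Sigma} - \Sigma \to 0$ in mean,
uniformly in $P$. Because $\eta > 0$ is fixed, we may therefore assume, at
the cost of a uniformly vanishing probability, that
$\zeta \sim \normal(0, \what{\Sigma} + \eta^2 I)$ conditionally on the first
half. At the same cost we may assume that each $d \times d$ diagonal block of
$\what{\Sigma}$ has trace at most $2\sigma^2$.

\paragraph{The Gaussian problem.}
Condition on the first half. The field $\mathcal{E}\zeta$ is now Gaussian
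with known law, and $\E \ltwo{\mathcal{E}\zeta(x)}^2 \le 3 \sigma^2$ for all
$x$. Its supremum is at most $\max_l \ltwo{\zeta_l}$. The component of
$\zeta$ with covariance $\what{\Sigma}$ has mean-square $L$-Lipschitz
increments on the net, because every sampled map is $L$-Lipschitz. The other
component has expected norm at most $\eta \sqrt{Nd} = \sigma$. The
bound~\eqref{eqn:dudley} thus gives
$\E \sup_x \ltwo{\mathcal{E}\zeta(x)} \lesssim
\sigma \sqrt{d \log(e + \Lambda)}$.

Let $\what{x}_n$ be the estimator of Theorem~\ref{theorem:equations} for the
unknown field $F + \rho$. The noise has finite rank, so the construction of
Section~\ref{sec:estimator} applies directly and is measurable in
$\what{\Sigma}$. Markov's inequality with $p = 2u^2$ shows that, with
probability at least $1 - e^{-2u^2}$,
\begin{equation*}
  \res(F + \rho, \what{x}_n)
  \lesssim \frac{u \sigma \log(2 d \log(e + \Lambda))}{\sqrt{n}}.
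\end{equation*}
Finally,
$\res(F, \what{x}_n) \le \res(F + \rho, \what{x}_n) + \|\rho\|_\infty$.
Combining this with inequality~\eqref{eqn:remainder}, and noting that
$2e^{-2u^2} \le e^{-u^2}$ for $u \ge 1$, completes the proof.

\end{document}
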